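# A short proof of the characterization theorems for vectorial dual-bent functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang, Fu, Wei and Yang characterized vectorial dual-bent functions with Condition A in terms of partial difference sets, amorphic association schemes, linear codes, generalized Hadamard matrices and bent partitions. We give one short proof of all these equivalences: each condition says that the same normalized character sums take only the values 0 and 1. A variance computation replaces the structure theorem for amorphic schemes, and no theory of bent partitions is needed. The proof removes two hypotheses and corrects a boundary case. We also give a self-contained proof of their criterion for an even vectorial dual-bent function to induce an association scheme.

## 1. Statements

References to statements of [1] use its arXiv version of September 2023.

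Let $p$ be a prime and $\zeta=e^{2\pi\sqrt{-1}/p}$. Let $V$ and $L$ be $\mathbb F_p$-spaces of dimensions $n$ and $m$, where $2\le m\le n/2$, each with a nondegenerate symmetric bilinear form. Put
$$v=p^n,\qquad q=p^m,\qquad \Omega=V\setminus\{0\}.$$
The bracket $[\,\cdot\,]$ is 1 for a true statement and 0 otherwise. The Fourier transform on $V$ is $\widehat\psi(u)=\sum_x\psi(x)\zeta^{-\langle u,x\rangle}$.

**Bent functions.** For $f:V\to\mathbb F_p$, let $W_f$ be the transform of $\zeta^f$. The function $f$ is *bent* if $|W_f|\equiv p^{n/2}$. Its *sign* $\varepsilon_f$ and *dual* $f^*$ are then defined by the unique representation [12]
$$W_f(u)=\varepsilon_f(u)\,p^{n/2}\zeta^{f^*(u)}.$$
Here $\varepsilon_f(u)$ is a fourth root of unity, equal to $\pm1$ if $n$ is even and to 1 if $p=2$.

A map $F:V\to L$ is *vectorial bent* if $F_c=\langle c,F\rangle$ is bent for every $c\ne0$. It is *vectorial dual-bent*, with *vectorial dual* $G$, if moreover $(F_c)^*=G_{\sigma(c)}$ for a vectorial bent $G:V\to L$ and a permutation $\sigma$ of $L\setminus\{0\}$. It satisfies *Condition A with sign $\varepsilon$* if $n$ is even, $\sigma$ can be taken to be the identity, and $\varepsilon_{F_c}\equiv\varepsilon$ for all $c\neq 0$.

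A map $h:L\to\mathbb F_p$ is *balanced* if it takes each value $q/p$ times. The fibres of a surjective $F$ form a *bent partition* if $h\circ F$ is bent for every balanced $h$.

**Partial difference sets.** A $k$-subset $S=-S$ of $\Omega$ is a *regular $(v,k,\lambda,\mu)$ partial difference set* if
$$1_S*1_S=\mu+(\lambda-\mu)1_S+(k-\mu)1_{\{0\}}.$$

**Schemes.** A partition of $V$ into nonempty sets $T_0=\{0\},T_1,\dots,T_d$ defines relations $x-y\in T_j$. We call it a *scheme* if these relations form an association scheme. The axioms say exactly that negation permutes the $T_j$ and that the span of the $1_{T_j}$ is closed under convolution. The latter means that the span of their transforms is closed under multiplication. A scheme is *amorphic* if every partition obtained by merging some of $T_1,\dots,T_d$ is a scheme.

**Objects attached to $F$.** Put
$$i_0=F(0),\qquad I=F(\Omega),\qquad S_i=\{x\in\Omega:F(x)=i\},\qquad k_i=|S_i|,\qquad \varphi_i=\widehat{1_{S_i}}.$$
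Let $\mathcal P_F$ be the partition consisting of $\{0\}$ and the $S_i$ with $i\in I$. Let $\widetilde S_i\subseteq S_i$ contain one point from each one-dimensional subspace that meets $S_i$. The code $C_i$ consists of the words $w_i(u)=(\langle u,x\rangle)_{x\in\widetilde S_i}$ for $u\in V$. Finally, let $H_c=(\zeta^{F_c(x-y)})_{x,y\in V}$, with conjugate transpose $H_c^\dagger$.

**Theorem 1.** *Let $n$ be even and $\varepsilon=\pm1$, with $\varepsilon=1$ if $p=2$. Let $F:V\to L$ be any map, and put*
$$N=\varepsilon p^{n/2},\qquad r=N/q,\qquad t_i=r+[i=i_0].$$
*The following are equivalent.*

- **(A)** *$F$ is vectorial dual-bent and satisfies Condition A with sign $\varepsilon$.*
- **(H)** *$H_cH_c^\dagger=v\,\mathrm{Id}$ and $H_cH_d^\dagger=NH_{c-d}$ for all distinct nonzero $c,d\in L$.*
- **(P)** *Every $S_i$ is a regular $(v,\ t_i(N-1),\ N+t_i^2-3t_i,\ t_i^2-t_i)$ partial difference set.*
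- **(C)** *For $i\in I$, the code $C_i$ has length $t_i(N-1)/(p-1)$, and every $w_i(u)$ with $u\ne0$ has weight $Nt_i/p$ or $N(t_i-1)/p$.*
- **(B)** *The fibres of $F$ form a bent partition with the following property. If $p=2$, every nontrivial character sum over a fibre is $-r$ or $N-r$. If $p$ is odd, then $F(ax)=F(x)$ for all $a\in\mathbb F_p^*$, and $\varepsilon_{h\circ F}\equiv\varepsilon$ for all balanced $h$.*
- **(S)** *$\mathcal P_F$ is an amorphic scheme, $|I|\ge3$, and for $i\in I$ the intersection number $p_{ii}^{\mathrm{id}}=|S_i\cap(-S_i)|$ equals $t_i(N-1)$.*

*When these conditions hold, so do the following.*

1. *If $\varepsilon=-1$, then $p=3$ and $n\ge4m$. In all cases $I=L$.*
2. *$C_i$ is a projective two-weight code of dimension $n$, unless $n=2m$ and $i\ne i_0$. In that case it is a projective one-weight code of dimension $n/2$.*
3. *For $c\ne0$ and $z\in V$, the matrix $H_c^{(z)}=(\zeta^{F_c(x-y)-\langle z,x-y\rangle})_{x,y}$ is a generalized Hadamard matrix, and its column sums are $N$ times a power of $\zeta$.*

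This contains Theorems 1–7 and Propositions 2 and 3 of [1]. The parameter $s_i$ there is our $\varepsilon t_i$. Theorems 6 and 7 there are obtained by letting $F$ label the cells of a partition.

One correction is necessary. The code condition in [1] asks for two-weight codes of dimension $n$ even when $n=2m$. That condition always implies (C), and by statement 2 it is equivalent to (C) when $n>2m$. For $n=2m$ it does not follow from (A). For example, $F(x,y)=xy^2$ on $\mathbb F_4^2$ satisfies (A), but three of its codes have length 3 and so cannot have dimension 4.

The remaining theorem of [1], Theorem 8, allows odd $n$.

**Theorem 2.** *Let $F$ be vectorial dual-bent with vectorial dual $G$, and suppose that $F(0)=0$ and $F(-x)=F(x)$.*

- **(a)** *We have $I=L$, unless $n=2m$ and $\varepsilon_{F_c}(0)=-1$ for all $c\ne0$, in which case $I=L\setminus\{0\}$. In all cases $|G(\Omega)|=|I|$.*
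- **(b)** *$\mathcal P_F$ is a scheme if and only if $\varepsilon_{F_c}(u)=\varepsilon_{F_c}(u')$ for all $c\ne0$ and all $u,u'\in\Omega$ with $G(u)=G(u')$.*

## 2. Earlier proofs and what is new

Theorems 1 and 2 are due to Wang, Fu, Wei and Yang [1], building on Wang, Fu and Wei [2] and on Anbar, Kalaycı, Meidl and Özbudak [3]. In particular, (A)⇔(B) for odd $p$ is from [2], and the amorphic scheme in (A)⇒(S) is from [3].

The later papers [9, 10] characterize the larger class of weakly regular bent partitions. For odd $p$ they use a long case analysis with cyclotomic integers, and their Hadamard criterion retains a weak regularity hypothesis. I know of no earlier proof of the full set of equivalences simpler than the one in [1] with its cited inputs.

The contribution here is the proof. It uses Fourier inversion, Parseval's identity and elementary facts about $\mathbb Z[\zeta]$. Apart from the representation that defines the dual, it quotes no result on bent functions, schemes, difference sets or codes.

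| Step | In [1] | Here |
|---|---|---|
| (S) | Structure theorem for amorphic schemes [5, 6], results of [2, 3], case analysis | Variances and covariance of two functions |
| (B), $p=2$ | Description of all binary bent partitions of depth $2^m$, cell sizes from [4] | One quadratic equation |
| (B), $p$ odd | Quoted from [2] | Sorting $q$ rational numbers |
| (H) | Separate entrywise computations for even and odd $p$ | Eigenvalues form a character of $L$ |
| (P), (C), sign | Results of [2, 7, 8] | Direct substitution and divisibility |
| Theorem 2 | Two lemmas and results from seven papers | A fibre bound, two congruences, a dimension count |

Two hypotheses turn out to be redundant. For $p=2$, the character condition in (B) implies that the partition is bent. For odd $p$, the conditions on the matrices $H_c^{(z)}$ and their column sums, assumed in [1, Theorem 4], follow from (H).

Several ideas below are known, and I reprove them where needed.

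- The character description of Condition A is essentially [2, Lemma 1]. Jedwab and Li [11] use a similar description for packings of partial difference sets.
- The translations of (P) and (C) into character sums are classical [8, 13], as is the class-counting criterion for schemes [3, 14].
- Divisibility by $p-1$ is also used to determine the sign in [10]. The spread theorem there already excludes the case $p=3$, $n=2m$, $\varepsilon=-1$, which [1] lists as an exception.
- The facts about even bent functions at 0 used in Section 4 appear in [15, 16].

## 3. Proof of Theorem 1

### 3.1. The common condition

Define
$$e_i(u)=\frac{\varphi_i(u)+t_i}{N}-r\,[u=0]\qquad(i\in L,\ u\in V).$$
We show that each of the six conditions is equivalent to

> **(E)** $e_i(u)\in\{0,1\}$ for all $i\in L$ and all $u\in\Omega$.

We first record facts valid for every $F$. We have $\sum_i\varphi_i=v1_{\{0\}}-1$ and $\sum_it_i=N+1$. Also, $Ne_i$ differs from the transform of $1_{F^{-1}(i)}$ by a function independent of $i$. Hence, for every balanced $h$,
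$$\sum_i e_i=1,\qquad W_{h\circ F}=N\sum_i\zeta^{h(i)}e_i. \tag{1}$$
Inversion and Parseval's identity give
$$\sum_{u\in\Omega}\varphi_i(u)=-k_i,\qquad \sum_{u\in\Omega}\varphi_i(u)\overline{\varphi_j(u)}=vk_i[i=j]-k_ik_j. \tag{2}$$
The numbers $t_i(N-1)$ are nonnegative, and positive for $i\ne i_0$. Like the $k_i$, they sum to $v-1$. Therefore:

> **(∗)** If $k_i\le t_i(N-1)$ for all $i\in I$, or $k_i\ge t_i(N-1)$ for all $i\in L$, then $k_i=t_i(N-1)$ for all $i\in L$.

**Lemma.** *Assume (E). Then $k_i=t_i(N-1)$ and $aS_i=S_i$ for all $i\in L$ and $a\in\mathbb F_p^*$. Moreover, there is a map $G:V\to L$ with $e_i(u)=[G(u)=i]$ for all $i\in L$ and $u\in V$.*

*Proof.* On $\Omega$, the function $\varphi_i$ is real and $(\varphi_i+t_i)(\varphi_i+t_i-N)=0$. Summing over $\Omega$ and using (2) gives
$$\bigl(k_i-t_i(N-1)\bigr)\bigl(k_i-(N-t_i)(N+1)\bigr)=0.$$
The second root minus the first is $N(N+1-2t_i)=N(N-2r\pm1)$. This is positive because $|N|\ge4|r|\ge4$. So $k_i\ge t_i(N-1)$, and (∗) gives equality.

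It follows that $e_i(0)=[i=i_0]$. By (1), for every $u\in V$ exactly one $e_i(u)$ equals 1, and this defines $G$.

The automorphism $\zeta\mapsto\zeta^a$ sends $\varphi_i$ to $\widehat{1_{aS_i}}$. It also fixes $\varphi_i$, which is integer-valued. So $aS_i=S_i$. ∎

### 3.2. Conditions (A) and (H)

For $c\in L$, put $U_c=\sum_i\zeta^{\langle c,i\rangle}e_i$. By (1), $U_0=1$ and $U_c=W_{F_c}/N$ for $c\ne0$. By the Lemma and Fourier inversion on $L$, condition (E) is equivalent to
$$\text{for every }u\in V,\text{ the map }c\mapsto U_c(u)\text{ is a character of }L. \tag{3}$$

Statement (3) says that there is a map $G:V\to L$ with $W_{F_c}=N\zeta^{G_c}$ for all $c\ne0$. Such a $G$ is vectorial bent, since inversion gives $W_{G_c}(x)=N\zeta^{F_c(-x)}$. So (3) is (A).

The vectors $(\zeta^{\langle u,y\rangle})_{y\in V}$ form an orthogonal eigenbasis of each $H_c$, with eigenvalues $W_{F_c}(u)$. Thus (H) says that
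$$U_c\overline{U_d}=U_{c-d}\quad\text{for all nonzero }c,d,$$
including $c=d$. This follows from (3).

Conversely, assume this identity. Since $q>2$, every $b\in L$ is a difference of two nonzero elements. Interchanging them gives $U_{-b}=\overline{U_b}$. Hence $U_cU_d=U_{c+d}$ for nonzero $c,d$. Together with $U_0=1$, this is (3).

### 3.3. Condition (P)

With the stated parameters, the transform of the partial difference set equation is
$$(\varphi_i(u)+t_i)(\varphi_i(u)+t_i-N)=t_i(t_i-1)\,v\,[u=0].$$
For $u\ne0$ this is (E). For $u=0$ it holds whenever $k_i=t_i(N-1)$. Under (E), the Lemma supplies this size and the symmetry $S_i=-S_i$. So (P)⇔(E).

### 3.4. Condition (C)

Both (E) and (C) imply that each $S_i$ has size $t_i(N-1)$ and is a union of punctured lines $\mathbb F_p^*x$. For (E), this is the Lemma. For (C), we have $k_i\le(p-1)|\widetilde S_i|=t_i(N-1)$ for $i\in I$, and (∗) forces equality.

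A punctured line contributes $p-1$ to $\varphi_i(u)$ if it is orthogonal to $u$, and $-1$ otherwise. So under either condition,
$$\operatorname{wt}w_i(u)=\frac{k_i-\varphi_i(u)}p=\frac{N\,(t_i-e_i(u))}p\qquad(i\in I,\ u\in\Omega). \tag{4}$$
For $i\notin I$ we have $t_i=0$, so $e_i=0$ on $\Omega$. Hence (C)⇔(E).

### 3.5. Condition (B)

For $u\ne0$, the character sum over $F^{-1}(i)$ is $Ne_i(u)-r$. Under (E), the Lemma and (1) show that $F$ is surjective and invariant under nonzero scalars, and that $W_{h\circ F}=N\zeta^{h\circ G}$ for every balanced $h$. So (B) holds.

For $p=2$ the converse is immediate, because the character condition in (B) is (E).

Now let $p$ be odd, assume (B), and fix $u\in\Omega$. The numbers $e_i(u)$ are rational, since each $S_i$ is a union of punctured lines. For balanced $h$, put $b_a=\sum_{h(i)=a}e_i(u)$. By (1) and (B),
$$\sum_ab_a=1,\qquad \sum_ab_a\zeta^a=\zeta^{a_0}\quad\text{for some }a_0\in\mathbb F_p.$$
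A rational linear relation among $1,\zeta,\dots,\zeta^{p-1}$ has equal coefficients, so $b_a=[a=a_0]$. As $h$ was arbitrary, any $q/p$ of the numbers $e_i(u)$ have sum 0 or 1.

Sort these $q$ numbers in nondecreasing order and cut the list into $p$ equal blocks. The block sums are $0,\dots,0,1$. Since $p\ge3$, the first two blocks both have sum 0. Because the list is sorted, all their entries are equal, and hence zero. Adding any other $e_i(u)$ to $q/p-1$ of these zeros shows that it is 0 or 1. This is (E).

### 3.6. Condition (S)

**(E)⇒(S).** The Lemma gives $S_i=-S_i$, the required intersection numbers, and $|I|\ge q-1\ge3$.

Partition $I$ into blocks $T$, and let $\varphi_T$ and $e_T$ denote sums over $i\in T$. The span of 1 and the $\varphi_T$ contains $1_{\{0\}}=(1+\sum_T\varphi_T)/v$. It therefore equals the span of $1$, $1_{\{0\}}$ and the $e_T$. The $e_T$ are indicator functions of disjoint sets, so this span is closed under multiplication. Thus $\mathcal P_F$ and all its mergers are schemes.

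**(S)⇒(E).** For $i\in I$, the set $-S_i$ is a class both of $\mathcal P_F$ and of the merged scheme $\{0\},S_i,\Omega\setminus S_i$. Since $|I|\ge3$, this forces $-S_i=S_i$. So all $\varphi_i$ are real, and (∗) gives $k_i=t_i(N-1)$ for every $i\in L$.

If $\{0\},S,\Omega\setminus S$ is a scheme, then on $\Omega$ the square of $\widehat{1_S}$ is a linear combination of 1 and $\widehat{1_S}$. So $\widehat{1_S}$ takes at most two values there. Fix distinct $i,j\ne i_0$, and apply this to $S_i$, $S_j$ and $S_i\cup S_j$. Writing $X=e_i|_\Omega$ and $Y=e_j|_\Omega$, we find that each of $X$, $Y$ and $X+Y$ takes at most two values.

Put $\rho=r/(N+1)$. Since $|N|\ge4|r|\ge4$, we have $0<\rho<1/2$. Let $\mathbb E$ denote the average over $\Omega$. Substituting $k_i=k_j=r(N-1)$ in (2) gives
$$\mathbb EX=\mathbb EY=\mathbb EX^2=\mathbb EY^2=\rho,\qquad \mathbb EXY=0.$$
So both variances are $\rho(1-\rho)$, and the covariance is $-\rho^2$.

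As $\rho^2<\rho(1-\rho)$, the points $(X(u),Y(u))$ are not collinear. They therefore occupy at least three corners
$$(a,b),\qquad(a+\gamma,b),\qquad(a,b+\gamma')$$
of a rectangle, with $\gamma,\gamma'\ne0$. Since $X+Y$ takes at most two values, $\gamma'=\gamma$ and the fourth corner does not occur.

Let $\alpha$ and $\beta$ be the proportions of $\Omega$ mapped to the second and third corners. Then $\alpha+\beta<1$. The variances and covariance give
$$\gamma^2\alpha(1-\alpha)=\gamma^2\beta(1-\beta)=\rho(1-\rho),\qquad \gamma^2\alpha\beta=\rho^2.$$
The first equality forces $\alpha=\beta$. Adding the two equations then gives $\gamma^2\alpha=\rho$. Hence $\alpha=\beta=\rho$ and $\gamma=\pm1$. From the means, $a=b=(1-\gamma)\rho$.

If $\gamma=-1$, then $\varphi_i$ takes the value $2\rho N-r=r-2\rho$. This is rational but not an integer, which is impossible for a sum of roots of unity. So $\gamma=1$ and $a=b=0$.

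Thus on $\Omega$ the $e_i$ with $i\ne i_0$ are indicator functions of pairwise disjoint sets. By (1), $e_{i_0}$ is an indicator function there too. This is (E), and the six conditions are equivalent.

### 3.7. Statements 1–3

**1.** Let $i\ne i_0$. By the Lemma, $p-1$ divides $k_i=r(N-1)$, so it divides $\varepsilon-1$. If $\varepsilon=-1$, then $p$ is odd by assumption, and so $p=3$.

In that case $r<0$. Since $S_i$ is nonempty, its parameter $\lambda=r(q+r-3)$ is nonnegative. Hence $|r|\ge q-3>q/3$. Both $|r|$ and $q$ are powers of 3, so $|r|\ge q$, which means $n\ge4m$. For either sign, every $t_i$ is therefore nonzero, and $I=L$.

**2.** The code is projective because the points of $\widetilde S_i$ are pairwise linearly independent. By (2), $e_i$ has mean $t_i/(N+1)=k_i/|\Omega|\in(0,1)$ on $\Omega$. So both weights in (4) occur.

If $t_i\ne1$, both weights are nonzero and $u\mapsto w_i(u)$ is injective. We have $t_i=1$ exactly when $n=2m$ and $i\ne i_0$. Then one weight is zero, and the kernel has $1+|\Omega|/(N+1)=p^{n/2}$ elements.

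**3.** The matrix $H_c^{(z)}$ is the conjugate of $H_c$ by the unitary matrix $\operatorname{diag}(\zeta^{-\langle z,x\rangle})$, so its product with its conjugate transpose is $v\,\mathrm{Id}$. Its column sums equal $W_{F_c}(z)=N\zeta^{G_c(z)}$. ∎

## 4. Proof of Theorem 2

**(a)** Put $M=p^{n/2}\ge q$. For any vectorial bent $\Phi:V\to L$ and any $i\in L$,
$$q\,|\Phi^{-1}(i)|=v+\sum_{c\ne0}W_{\Phi_c}(0)\zeta^{-\langle c,i\rangle}\ \ge\ M(M-q+1)\ \ge\ q.$$
So $\Phi$ is surjective, and $\Phi(\Omega)$ can miss only $\Phi(0)$. It misses this value exactly when both inequalities are equalities for $i=\Phi(0)$, that is, when
$$n=2m\quad\text{and}\quad W_{\Phi_c}(0)=-M\zeta^{\Phi_c(0)}\ \text{ for all }c\ne0. \tag{5}$$
This settles the case $n>2m$. For $n=2m$, it remains to show that three statements are equivalent: (5) for $F$, (5) for $G$, and $\varepsilon_{F_c}(0)=-1$ for all $c\ne0$.

Fix $c\ne0$. Write $f=F_c$, $g=f^*=G_{\sigma(c)}$ and $\eta=\varepsilon_f$. Since $f(0)=0$, inversion gives
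$$\sum_u\eta(u)\zeta^{g(u)}=M. \tag{6}$$

Suppose that $p=2$. Then $\eta\equiv1$, $W_f(0)=M(-1)^{g(0)}$ and $W_g(0)=M$. So (5), for either $F$ or $G$, says that $\langle d,G(0)\rangle=1$ for all $d\ne0$. This is impossible for $m\ge2$, so all three statements are false.

Suppose that $p$ is odd. Since $f$ is even, so is $W_f$, and hence so are $g$ and $\eta$. We use congruences in $\mathbb Z[\zeta]$. Pairing $x$ with $-x$ gives $W_f(0)\equiv\zeta^{f(0)}=1\pmod 2$. Distinct powers of $\zeta$ are incongruent modulo 2, because their difference divides $p$. Since $M$ is odd, it follows that $g(0)=0$ and $W_f(0)=\eta(0)M$.

The same argument for the even bent function $g$ gives $W_g(0)=\eta'M$ with $\eta'=\pm1$. Subtract (6) from this and pair $u$ with $-u$:
$$(\eta'-1)M=\sum_u(1-\eta(u))\zeta^{g(u)}\equiv1-\eta(0)\pmod4.$$
Hence $\eta'=\eta(0)$. We have shown that $f(0)=g(0)=0$ and $W_f(0)=W_g(0)=\varepsilon_{F_c}(0)M$. As $c$ was arbitrary, the three statements are equivalent.

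**(b)** For $u,u'\in\Omega$, write $u\sim u'$ if $\varphi_i(u)=\varphi_i(u')$ for all $i$. Let $\nu$ be the number of equivalence classes.

The span of 1 and the $\varphi_i$ with $i\in I$ has dimension $|I|+1$ and contains $1_{\{0\}}$. Its members are constant on each class, and they separate the classes from one another and from $\{0\}$. By interpolation, this span generates the algebra of all functions constant on these $\nu+1$ sets. So it is closed under multiplication exactly when $\nu=|I|$. Since $S_i=-S_i$, the partition $\mathcal P_F$ is a scheme exactly when $\nu=|I|$.

For every $c\in L$ we have $W_{F_c}=1+\sum_i\zeta^{\langle c,i\rangle}\varphi_i$, and $W_{F_0}$ vanishes on $\Omega$. By inversion on $L$, $u\sim u'$ if and only if $W_{F_c}(u)=W_{F_c}(u')$ for all $c\ne0$. By uniqueness of sign and dual, this means
$$G(u)=G(u')\quad\text{and}\quad\varepsilon_{F_c}(u)=\varepsilon_{F_c}(u')\ \text{ for all }c\ne0.$$
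So the classes refine the fibres of $G|_\Omega$. By (a) there are $|I|$ such fibres. Hence $\nu=|I|$ exactly when all the signs are constant on each of them. ∎
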